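\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Absence of eigenmodes in the quasi-paraxial theory of coupled unstable cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the unitary wave equation of Aiello and Woerdman for two coupled unstable cavities [quant-ph/0307202] has no normalizable eigenmode for Lebesgue-almost every globally stable geometry. Because of the hard edges of the central mirror, the spectrum is purely continuous and every beam spreads without bound. For the degenerate cavity lengths we find the continuous spectrum in closed form, together with infinitely many exact modes.
\end{abstract}

\maketitle

In Ref.~\cite{AEW} Aiello, van Exter and Woerdman found ray chaos in a stable two-mirror resonator which is divided into two unstable halves by a small bi-convex mirror. Aiello and Woerdman \cite{AW} then gave a formal wave description of this system. Their main result is a unitary eigenvalue equation, from which they proposed to compute the spectrum and the modes by diagonalization or by asymptotic methods. Here we analyze that equation rigorously and show that, for almost every geometry, {\em the modes do not exist}.

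For a single hard-edged cavity the round-trip operator is compact. Existence of eigenvalues goes back to Newman and Morgan \cite{NM}, and asymptotic formulas to Horwitz \cite{Horwitz}. The composite cavity is instead equivalent to a quantum oscillator with a discontinuous periodic kick. Pure point spectrum is known for oscillators under weak, smooth, nonresonant driving \cite{Wang}, and has recently been proved at all couplings for the nearest-neighbor lattice model of the kicked rotor \cite{ShiWen}. Continuous spectrum is known at resonance \cite{IS}, for periods extremely close to resonance \cite{CG,DBF}, and for certain kicks of finite rank \cite{Combescure,MM}. A discontinuous kick has infinite rank, and its matrix elements decay as the inverse of the momentum transfer. At this critical decay one expects delocalization, on the basis of resonance counting \cite{Levitov}, numerics \cite{GGW} and field theory \cite{ChenLiao}. We know of no earlier proof that such a kick removes the whole point spectrum for almost every value of the parameters.

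Let $R$ be the radius of the outer mirrors, $r$ and $2a$ the radius and the width of the central one, and $l$ the length of each half cavity. Global stability means $0<l<R$. Equation (12) of Ref.~\cite{AW} reads
\begin{equation}\label{AW}
\begin{pmatrix}\hat R\hat K&\hat T\hat K\\ \hat T\hat K&\hat R\hat K\end{pmatrix}
\begin{pmatrix}v_1\\ v_2\end{pmatrix}
=\gamma\begin{pmatrix}v_1\\ v_2\end{pmatrix}.
\end{equation}
As usual in resonator theory, the wavelength $\lambda$ in the operators is held fixed and $\gamma$ is the unknown. We measure the transverse coordinate $x$ in units of $w$, where $w^2=\lambda\sqrt{l(R-l)}/2\pi$, and put
\begin{equation}\label{par}
\cos\theta=1-\frac{2l}{R}\quad(0<\theta<\pi),\qquad
\alpha=\frac aw,\qquad \kappa=\frac{\sqrt{l(R-l)}}{r}.
\end{equation}
The Huygens kernel then becomes the oscillator propagator $\hat K=e^{i\theta(\hat p^2+x^2)/2}$, with $\hat p=-i\,d/dx$. Writing $s_j=\sin j\theta$ and $c_j=\cos j\theta$, we have for $s_j\ne0$, up to a constant phase,
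\begin{equation}\label{Mehler}
\langle x|\hat K^j|y\rangle=\frac{1}{\sqrt{2\pi|s_j|}}
\exp\left[-i\,\frac{c_j(x^2+y^2)-2xy}{2s_j}\right].
\end{equation}
Let $\chi_X$ be the indicator function of $[-X,X]$ and $\chi=\chi_\alpha$. The coupling operators are the bounded multiplications $\hat T=1-\chi$ and $\hat R=\chi e^{-i\kappa x^2}$, so no products of distributions occur. The subspaces $v_2=\eta v_1$, $\eta=\pm1$, are invariant, and on them Eq.~(\ref{AW}) becomes $Uu=\gamma u$ in $L^2(\mathbb R)$, with
\begin{equation}\label{U}
U=mK,\qquad K=\eta\hat K,\qquad m=1-\chi+\eta\chi e^{-i\kappa x^2}.
\end{equation}

We shall impose on the Gouy angle $\theta$ the condition
\begin{equation}\label{D}
\inf_{j\ge1}\,j^{1+\epsilon}|s_j|>0\qquad\text{for every }\epsilon>0 .
\end{equation}
It holds for almost every $\theta$ and, by Roth's theorem, whenever $\theta/\pi$ is an algebraic irrational. These are strongly {\em nonresonant} angles. Our main result is the following.

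\medskip\noindent{\bf Theorem 1.} {\em Let $\theta$ satisfy (\ref{D}). For every $\alpha>0$ outside a countable set, and for almost every real $\kappa$, Eq.~(\ref{AW}) has no nonzero square-integrable solution for any $\gamma$. The spectrum of $U$ is then purely continuous and fills the unit circle, and for every $\psi\in L^2$ and every $X>0$
\begin{equation}\label{escape}
\lim_{n\to\infty}\frac1n\sum_{k<n}\|\chi_XU^k\psi\|^2=0 .
\end{equation}
For fixed $R$ and $\lambda$, the geometries $(l,a,r)$ with $0<l<R$ which possess an eigenmode form a set of measure zero and of first Baire category.}

\medskip
No assumption is made on the Fresnel number, and the half cavities may be stable or unstable. The proof has three parts. An eigenmode must vanish at the edges of the central mirror. If eigenmodes exist for a set of curvatures of positive measure, this vanishing persists at complex curvature. At complex curvature it can occur for only countably many mirror widths. Boundary uniqueness of analytic functions has been used in a related way for Anderson models \cite{JL,NNS}. Here it is applied to Riesz projections, and the estimate that makes this possible is Lemma 2 below. The four lemmas are proved in the Appendix.

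We begin with the fact that high-order fields seldom meet the central mirror.

\medskip\noindent{\bf Lemma 1.} {\em Let $\theta/\pi$ be irrational and $\kappa$ real. For $X\ge\alpha$ and $M\ge1$ there is a compact operator $C_M$ such that
\begin{equation}\label{SM}
S_M\equiv\sum_{k=0}^{M-1}U^{-k}\chi_XU^k\le1+C_M .
\end{equation}
If unit vectors $\psi_n$ tend weakly to zero and $(U-\gamma_n)\psi_n\to0$ with $|\gamma_n|=1$, then $\chi\psi_n\to0$.}

\medskip
Taking $m=1$, we see that the Hermite functions $\phi_n$ satisfy $\chi\phi_n\to0$.

Next we replace $\kappa$ by a complex number $z$ with ${\rm Im}\,z\le0$, which describes an absorbing mirror, and write $U(z)$. We put
\[
\mu=1/m=1-h\chi,\qquad h(x)=1-\eta e^{izx^2}.
\]
For $|\gamma|<1$ we have
\begin{equation}\label{BS}
1-\gamma U^{-1}=(1-\gamma K^{-1})(1+Gh\chi),\qquad G=\sum_{j\ge1}\gamma^jK^{-j}.
\end{equation}
By (\ref{Mehler}) and (\ref{D}), each derivative of the kernel of $K^{-j}$ is locally bounded by a power of $j$. Hence $G$ has a $C^\infty$ kernel, and $\chi Gh\chi$ is compact. By the analytic Fredholm theorem, the spectrum of $U(z)$ in the open unit disk consists of isolated nonzero eigenvalues of finite algebraic multiplicity.

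To allow for degenerate eigenvalues we consider columns $\mathbf u=(u_1,\dots,u_d)$ of $L^2$ functions, on which $U$ acts componentwise. Let $A=\alpha+1$.

\medskip\noindent{\bf Lemma 2.} {\em Assume (\ref{D}). Let $U(z)\mathbf u=\Lambda\mathbf u$, where $\Lambda$ is a $d\times d$ matrix with $\|\Lambda\|^{n_0}\sup|\mu|\le1$ for some integer $n_0\ge1$. Then $\mathbf u$ is H\"older continuous on $[-A,A]$, and
\begin{equation}\label{Holder}
\|\mathbf u\|_{C^{1/40}[-A,A]}\le C\|\mathbf u\|_{L^2},
\end{equation}
where $C$ depends only on $\theta$, $\alpha$, $n_0$ and an upper bound for $|z|$.}

\medskip
Suppose that $\kappa$ is real and $Uu=\gamma u$. Complex conjugation turns $K$ into $K^{-1}$, so that $m\bar u$ is also an eigenfunction. By Lemma 2 both $u$ and $m\bar u$ are continuous at $\pm\alpha$. Therefore
\begin{equation}\label{edge}
u(\pm\alpha)=0\qquad\text{whenever}\quad \eta e^{-i\kappa\alpha^2}\ne1,
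\end{equation}
that is, whenever $m$ has a jump. The next lemma carries this property into the complex plane, along the triangles
\[
\Delta(\kappa,t)=\{\kappa-i\sigma:\ |{\rm Im}\,\sigma|<{\rm Re}\,\sigma<t\}.
\]

\medskip\noindent{\bf Lemma 3.} {\em Assume (\ref{D}). Let $\kappa$ be real, $\eta e^{-i\kappa\alpha^2}\ne1$, and let $U(\kappa)$ have an eigenvalue. For small $t$ there is a holomorphic family $Q_\kappa(z)$, $z\in\Delta(\kappa,t)$, of nonzero Riesz projections of $U(z)$, belonging to finitely many eigenvalues in the open unit disk, with the following property. For every $\psi\in L^2$, the two functions $[Q_\kappa(z)\psi](\pm\alpha)$ are bounded and holomorphic in $\Delta(\kappa,t)$ and tend to zero as $z\to\kappa$.}

\medskip
We call $\alpha$ {\em exceptional} for $z$ if $U(z)$ has an eigenvalue in the open unit disk all of whose generalized eigenfunctions vanish at $\pm\alpha$.

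\medskip\noindent{\bf Lemma 4.} {\em Assume (\ref{D}). For each $z$ with ${\rm Im}\,z<0$, at most countably many $\alpha$ are exceptional.}

\medskip
We can now prove Theorem 1. Call $z$ rational if its real and imaginary parts are rational. Choose $\alpha$ that is not exceptional for any rational $z$ and either sign $\eta$. By Lemma 4 this excludes only a countable set. Fix $\eta$, and let $Z$ be the set of real $\kappa$ for which $U(\kappa)$ has an eigenvalue, omitting the countably many with $\eta e^{-i\kappa\alpha^2}=1$. Suppose that $Z$ has positive outer measure.

For each $\kappa\in Z$ apply Lemma 3 with a rational $t$, and pick a rational $z_*\in\Delta(\kappa,t)$. There are only countably many possible triples $(t,z_*,Q_\kappa(z_*))$. One triple is therefore shared by a subset $Z'\subset Z$ of positive outer measure.

Two Riesz projections of the same operator commute. Their difference thus equals its own cube, and has norm either $0$ or at least $1$. For $\kappa,\kappa'\in Z'$ the intersection of the two triangles is convex and contains $z_*$, so $Q_\kappa=Q_{\kappa'}$ throughout it. We obtain a single holomorphic family $Q(z)$ on the sawtooth domain
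\[
\Omega=\bigcup_{\kappa\in Z'}\Delta(\kappa,t)
=\{z:\ {\rm dist}({\rm Re}\,z,Z')<-{\rm Im}\,z<t\}.
\]
This domain is star-shaped about $z_*$ and is bounded by a segment and a Lipschitz graph.

Fix $\psi$ and one of the edges, and let $F(z)=[Q(z)\psi](\pm\alpha)$. After passing once more to a subset of $Z'$ of positive outer measure, we may assume that $F$ has the same bound on all the triangles. We now use the theorem of Fatou, Riesz and Privalov \cite{Duren}: a bounded holomorphic function on a Jordan domain with rectifiable boundary has nontangential limits at almost every boundary point, and these are almost everywhere nonzero unless the function vanishes identically. The vertical limit of $F$ is zero at every point of $Z'$. Hence $F\equiv0$, and $[Q(z_*)\psi](\pm\alpha)=0$. Since $\psi$ was arbitrary, $\alpha$ is exceptional for $z_*$. This contradiction shows that $Z$ has measure zero.

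The remaining assertions follow quickly. We have $\|(U-\eta e^{i\theta(n+1/2)})\phi_n\|\le2\|\chi\phi_n\|\to0$, so the spectrum is the whole circle. In the absence of eigenvalues, the time average of $\langle U^k\psi|C_M|U^k\psi\rangle$ vanishes by the RAGE theorem \cite{EV}. By (\ref{SM}), the upper limit in (\ref{escape}) is then at most $\|\psi\|^2/M$, for every $M$. Finally, $U^\dag$ is strongly continuous in $(\theta,\alpha,\kappa)$. By weak compactness, the parameters admitting an eigenfunction with $\|u\|\le1$ and $|\langle\phi_k|u\rangle|\ge1/n$ form a closed set. Each such set is null by Fubini's theorem, hence nowhere dense. Taking the union over $k$ and $n$, and noting that (\ref{par}) is a diffeomorphism, completes the proof.

The words ``almost every'' cannot be dropped. When $\theta/\pi$ is rational with denominator $q$, the operator $K^q$ is a constant $c$ on functions of given parity: $c=\eta^qe^{iq\theta/2}$ for even functions and $c=\eta^qe^{3iq\theta/2}$ for odd ones. For these degenerate cavities we obtain an explicit counterpart of the quantum resonance of Ref.~\cite{IS}.

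\medskip\noindent{\bf Theorem 2.} {\em Let $\theta/\pi$ be rational with denominator $q$, let $\alpha,\kappa>0$, and fix $\eta$ and the parity. The continuous part of $U$ is absolutely continuous. It is unitarily equivalent to multiplication, on $L^2((0,\alpha);\mathbb C^q)$, by the $q$ roots $\gamma(x)$ of
\begin{equation}\label{bands}
\gamma^q=c\,\eta\,e^{-i\kappa x^2}.
\end{equation}
Every root of $\gamma^q=c$ is an eigenvalue of infinite multiplicity. Outside the finite set $\Theta$ on which $\gamma^q/c\in\{1,\eta,\eta e^{-i\kappa\alpha^2}\}$, the eigenvalues have finite multiplicity and do not accumulate.}

\medskip
The bands (\ref{bands}) cover the circle exactly when $a^2\ge r\lambda$. The infinitely degenerate modes constructed in the Appendix vanish on the whole central mirror.

In conclusion, global ray stability and unitarity of the coupling do not confine the field. For almost every geometry Eq.~(\ref{AW}) has no modes, and the time-averaged power in any finite window tends to zero. This is a property of the model of Ref.~\cite{AW}, which has sharp edges, unbounded outer mirrors and paraxial propagation at all angles. Modes found in a truncated calculation for such a geometry cannot converge to normalizable solutions of Eq.~(\ref{AW}) as the truncation is removed. We have not decided whether the continuous spectrum in Theorem 1 is singular.

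\section{Appendix}

Here we prove the four lemmas and Theorem 2.

\medskip\noindent{\em Proof of Lemma 1.} Expand $U^k$, $k\ge1$, using $U=K+(m-1)\chi K$. Every term of $\chi_XU^k\chi_X$ contains a factor $\chi_XK^j\chi_X$ with $j\ge1$, which is compact by (\ref{Mehler}). The product of two different projections in the sum (\ref{SM}) is therefore compact. So is $S_M^2-S_M$, and (\ref{SM}) follows. For the given sequence, with $X=\alpha$,
\[
M\|\chi\psi_n\|^2=\langle\psi_n|S_M|\psi_n\rangle+o(1)\le1+o(1),
\]
and $M$ is arbitrary. \hfill$\Box$

\medskip\noindent{\em Proof of Lemma 2.} Normalize $\|\mathbf u\|=1$, and note that $\|\Lambda\|\le1$. Since $K\mathbf u=\Lambda\mu\mathbf u$, for every $g\in L^2$
\begin{equation}\label{step}
\langle K^{j-1}g|\mathbf u\rangle=\Lambda\langle K^jg|\mu\mathbf u\rangle .
\end{equation}
We apply this to the Gaussian packets
\[
g_{x,p}(y)=(b^2/\pi)^{1/4}e^{ipy-b^2(y-x)^2/2},\qquad b\ge1 .
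\]
The packet $K^jg_{x,p}$ is a Gaussian centered at $(x_j,p_j)=(xc_j-ps_j,\ xs_j+pc_j)$. Its position width is $(c_j^2b^{-2}+s_j^2b^2)^{1/2}$, and its momentum width is at most $b$.

Let $P$ be large and $\mathcal P=\{p:P/2\le|p|\le2P\}$. We write $f\lessapprox g$ if $f\le C_\epsilon P^\epsilon g$ for every $\epsilon>0$, and call a quantity negligible if it is $O(P^{-k})$ for every $k$. All constants depend only on the data listed in the lemma. Fix $\rho\in C_c^\infty$ equal to $1$ on $[-18A,18A]$.

(i) We first prove the Sobolev bound
\begin{equation}\label{Sob}
\|\rho\mathbf u\|_{H^\nu}\le C_\nu\qquad(0\le\nu<1/2).
\end{equation}
Take $b=1$, so that $K^jg_{x,p}$ equals $g_{x_j,p_j}$ up to a phase. Let $D=[0,1]\times\mathcal P$ and $1\le j\le P^{1-\epsilon}$. By (\ref{D}), $|x_j|\ge C^{-1}P^{\epsilon/2}$ for $(x,p)\in D$. The rotated copies of $D$ are therefore disjoint, and $\|\chi K^jg_{x,p}\|$ is negligible. By (\ref{step}), $|\langle g_{x,p}|\mathbf u\rangle|\le|\langle g_{x_j,p_j}|\mathbf u\rangle|$ up to a negligible error. The integral of $|\langle g_{x,p}|\mathbf u\rangle|^2$ over the plane is $2\pi$, so its integral over $D$ is $O(P^{\epsilon-1})$. Summing over dyadic $P$ gives
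\[
\int_0^1dx\int dp\,(1+p^2)^\nu|\langle g_{x,p}|\mathbf u\rangle|^2\le C_\nu .
\]
Thus $\|g_{x,0}\mathbf u\|_{H^\nu}\le C_\nu$ for some $x\in[0,1]$. Multiplication by $\rho/g_{x,0}$ yields (\ref{Sob}).

(ii) To go beyond (\ref{Sob}) we follow narrower packets through many encounters with the mirror. Fix $|x|\le A$ and put
\[
b=P^{3/4},\qquad N=\lfloor P^{13/12}\rfloor,\qquad L=\log P,\qquad
\mathbf a_j(p)=\langle K^jg_{x,p}|\mathbf u\rangle\quad(p\in\mathcal P).
\]
For $0<|j|\le N$, condition (\ref{D}) gives $b|s_j|\ge1/b$. Hence $K^jg_{x,p}$ has negligible norm outside the interval
\[
I_j(p)=\{y:\ |y-x_j|\le Lb|s_j|\}.
\]
Call $j$ a {\em return} if $|s_j|\le8A/P$; this includes $j=0$. By (\ref{D}), two distinct returns differ by $\gtrapprox P$. There are thus $\lessapprox N/P$ returns in $[0,N]$, and for large $P$ they are more than $n_0$ apart. We write (\ref{step}) as
\[
\mathbf a_{j-1}=\Lambda\left[\mu(x_j)\mathbf a_j+\mathbf e_j\right],\qquad
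\mathbf e_j=\langle K^jg_{x,p}|(\mu-\mu(x_j))\mathbf u\rangle .
\]

If $j\in[1,N]$ is not a return, then $|y|\ge|s_j|P/4-A>A$ on $I_j(p)$. In that case $\mu(x_j)=1$ and $\mathbf e_j$ is negligible.

If $j\in[1,N]$ is a return, then $I_j(p)\subset[-18A,18A]$ and $|p_j|\ge P/3$, so $\|K^jg_{x,p}\|_{H^{-\nu}}\le CP^{-\nu}$. The indicator of a half-line is a bounded multiplier on $H^\nu$ for $0\le\nu<1/2$ \cite{Strichartz}. By superposition, a compactly supported function of total variation $V$ is a multiplier of norm at most $C_\nu V$. We apply this to $\mu-\mu(x_j)$ cut off to $I_j(p)$ and use (\ref{Sob}). Up to a negligible error,
\[
|\mathbf e_j(p)|\lessapprox P^{-1/2}\,{\rm Var}(\mu;I_j(p)).
\]
A given point lies in $I_j(p)$ only for a set of $p$ of measure at most $2Lb$. The total variation of $\mu$, jumps included, is bounded. Therefore $\int_{\mathcal P}|\mathbf e_j|\,dp\lessapprox bP^{-1/2}$.

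The spacing of the returns and the hypothesis on $\Lambda$ give $\prod_{j=1}^k\|\Lambda\||\mu(x_j)|\le1$ for all $k\le N$. Iterating the recursion, we find $|\mathbf a_0|\le|\mathbf a_k|+\sum_{j=1}^N|\mathbf e_j|$. Averaging over $k$ and using the Cauchy--Schwarz inequality,
\begin{equation}\label{avg}
\int_{\mathcal P}|\mathbf a_0|\,dp\lessapprox
\Big(\frac PN\sum_{k=1}^N\int_{\mathcal P}|\mathbf a_k|^2dp\Big)^{1/2}+\frac NP\,bP^{-1/2}.
\end{equation}

(iii) We claim that the sum in (\ref{avg}) is $\lessapprox b$. By Schur's test applied to the Gram kernel of the packets, it is enough to show that
\begin{equation}\label{Schur}
\sup_{p\in\mathcal P}\sum_{|j|<N}\int_{\mathcal P}|\langle g_{x,p'}|K^jg_{x,p}\rangle|\,dp'\lessapprox b .
\end{equation}
The overlap is at most $1$, and is negligible unless $|p'-p_j|\le2Lb$. Each term is therefore $\lessapprox b$. For $j\ne0$ the overlap is also negligible unless $|x_j-x|\le2Lb|s_j|$. Since $x_j-x=-s_j[p+x\tan(j\theta/2)]$, this requires
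\[
|\cot(j\theta/2)+x/p|\le CLb/P^2=CLP^{-5/4}.
\]
But for two different indices
\[
|\cot(j\theta/2)-\cot(j'\theta/2)|\ge\tfrac12|s_{j-j'}|\gtrapprox P^{-13/12}.
\]
So at most one $j\ne0$ contributes, and (\ref{Schur}) follows. With our choice of $b$ and $N$, both terms in (\ref{avg}) are now $\lessapprox b^{1/2}P^{-1/24}$.

(iv) Let $\varphi_P(p)=\varphi(p/P)$, supported in $\mathcal P$, be the members of a smooth dyadic partition of unity. Let $\tilde\varphi_P$ be the convolution of $\varphi_P$ with $(2\pi b^2)^{-1/2}e^{-p^2/2b^2}$. Then
\[
[\tilde\varphi_P(\hat p)\rho\mathbf u](x)
=\frac{(\pi/b^2)^{1/4}}{2\pi}\int\varphi_P(p)e^{ipx}\langle g_{x,p}|\rho\mathbf u\rangle\,dp .
\]
Removing $\rho$ on the right causes a negligible error, so this expression is $\lessapprox P^{-1/24}$ in modulus. The difference $\tilde\varphi_P-\varphi_P$ is $O(b/P)$, and its $L^2$ norm outside $P/4\le|p|\le4P$ is negligible. By (\ref{Sob}) its contribution is $\lessapprox b/P=P^{-1/4}$. Hence
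\[
\sup_{|x|\le A}|[\varphi_P(\hat p)\rho\mathbf u](x)|\le CP^{-1/25}.
\]
The dyadic pieces above $P$ thus sum to $O(P^{-1/25})$, uniformly on $[-A,A]$. The remaining part of $\rho\mathbf u$ is band-limited, with derivative $O(P^{3/2})$. A fixed large $P$ gives a bound on $\sup|\mathbf u|$, and the choice $P\sim|x-x'|^{-50/77}$ gives the H\"older exponent $2/77>1/40$. \hfill$\Box$

\medskip\noindent{\em Proof of Lemma 3.} Let $U=U(\kappa)$, let $E$ be its eigenprojection for an eigenvalue $\gamma_0$, and put $B=x^2\chi$. Then $U(\kappa-i\sigma)=e^{-\sigma B}U$. Lemma 1 shows that $\chi E$ is compact. It also shows that
\begin{equation}\label{small}
\|\chi E_\delta\|\to0\qquad(\delta\to0),
\end{equation}
where $E_\delta$ is the spectral projection of $U$ on $0<|\gamma-\gamma_0|<\delta$.

The compact operator $EBE\ge0$ is not zero. Indeed, an eigenfunction with $\chi u=0$ would be an eigenfunction of $K$, hence a Hermite function, and these do not vanish on an interval. Let $\beta>0$ be the largest eigenvalue of $EBE$ and $Q_0$ its eigenprojection. Define
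\[
W_\sigma=\frac{1-\bar\gamma_0U(\kappa-i\sigma)}{\sigma}=\frac{1-\bar\gamma_0U}{\sigma}+Y_\sigma,
\qquad Y_\sigma=\frac{1-e^{-\sigma B}}{\sigma}\,\bar\gamma_0U=\chi Y_\sigma .
\]
All limits below are for $\sigma\to0$ with $|{\rm Im}\,\sigma|<{\rm Re}\,\sigma$.

For $|\zeta-\beta|\le\beta/2$ we have ${\rm Re}(\sigma\zeta)\ge\beta|\sigma|/5$. Hence, for small $\sigma$, the resolvent
\[
\mathcal N=\left[\zeta-(1-\bar\gamma_0U)/\sigma\right]^{-1}=\sigma\left[\bar\gamma_0U-(1-\sigma\zeta)\right]^{-1}
\]
is holomorphic in this disk and uniformly bounded. As a function of $U$ it equals $1/\zeta$ at $\gamma_0$, and it tends to zero uniformly outside each neighborhood of $\gamma_0$. By (\ref{small}),
\[
\mathcal N\chi\to E\chi/\zeta,\qquad Y_\sigma\mathcal N\to BE/\zeta
\]
in norm. The operators $BE\chi$ and $EBE$ have the same nonzero spectrum. On a small fixed circle around $\beta$ we therefore have, uniformly and in norm,
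\[
(\zeta-W_\sigma)^{-1}-\mathcal N
=\mathcal N\chi(1-Y_\sigma\mathcal N\chi)^{-1}Y_\sigma\mathcal N
\ \longrightarrow\ (\zeta-EBE)^{-1}-\zeta^{-1}.
\]
Integrating around this circle, we obtain Riesz projections $Q_\sigma=Q_\kappa(\kappa-i\sigma)$ which are holomorphic in $\sigma$ and satisfy $Q_\sigma\to Q_0$ and $(W_\sigma-\beta)Q_\sigma\to0$ in norm. In particular their rank is finite, constant and nonzero.

On the range of $Q_\sigma$ we have $U(\kappa-i\sigma)=\gamma_0[1-\beta\sigma+o(\sigma)]$, whose norm is at most $e^{-\beta\,{\rm Re}\,\sigma/2}$ for small $\sigma$. On the other hand $\sup|\mu|=e^{\alpha^2{\rm Re}\,\sigma}$. Lemma 2 thus applies to an orthonormal basis of this range, with a fixed $n_0\ge2\alpha^2/\beta$. The functions $Q_\sigma\psi$ are consequently bounded in $C^{1/40}[-A,A]$. Their values at $\pm\alpha$ are uniform limits of local averages, hence bounded and holomorphic in $\sigma$. Since $Q_\sigma\psi\to Q_0\psi$ in $L^2$, equicontinuity makes the convergence uniform on $[-A,A]$. The limit vanishes at $\pm\alpha$ by (\ref{edge}). \hfill$\Box$

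\medskip\noindent{\em Proof of Lemma 4.} For each exceptional $\alpha$ choose a circle $\Gamma$ in the unit disk, with rational center and radius, which separates the eigenvalue in question from $0$ and from the rest of the spectrum. If the lemma fails, one circle serves for uncountably many $\alpha$. Among them there are values $\alpha_n\to\alpha_0$ with $\delta_n=|\alpha_n-\alpha_0|>0$. We label the corresponding operators by $n\ge0$ and take $A=\alpha_0+1$.

With $\mathcal R_n=(1-\gamma U_n^{-1})^{-1}$, Eq.~(\ref{BS}) gives the Riesz projections
\[
\Pi_n=-\frac1{2\pi i}\oint_\Gamma\mathcal R_n\frac{d\gamma}{\gamma}
=\frac1{2\pi i}\oint_\Gamma Gh\chi_{\alpha_n}\mathcal R_n\frac{d\gamma}{\gamma}.
\]
Their ranges consist of smooth functions, which by assumption vanish at $\pm\alpha_n$.

Let $\mathcal G$ be the range of $\Pi_0$. It is finite-dimensional and invariant under $\mathcal R_0$. Suppose that all its elements vanish to order at least $k\ge1$ at $\pm\alpha_0$. For $u\in\mathcal G$, Eq.~(\ref{BS}) gives
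\[
(1+Gh\chi_{\alpha_n})(\mathcal R_n-\mathcal R_0)u=-Gh(\chi_{\alpha_n}-\chi_{\alpha_0})\mathcal R_0u .
\]
The function $(\chi_{\alpha_n}-\chi_{\alpha_0})\mathcal R_0u$ has $L^1$ norm $O(\delta_n^{k+1})$, and the kernel of $G$ is locally bounded. The right side is therefore $O(\delta_n^{k+1})$ in $C[-A,A]$, uniformly on $\Gamma$.

On that space $Gh\chi_\alpha$ is compact and norm continuous in $(\alpha,\gamma)$. Moreover $1+Gh\chi_{\alpha_0}$ is injective for $\gamma\in\Gamma$, because a null vector $v$ would give the eigenfunction $Gh\chi_{\alpha_0}v$ of $U_0$. The inverses of $1+Gh\chi_{\alpha_n}$ are thus uniformly bounded for large $n$. It follows that $\Pi_nu-u=O(\delta_n^{k+1})$ uniformly on $[-A,A]$, and so $u(\pm\alpha_n)=O(\delta_n^{k+1})$. Hence $u$ vanishes to order at least $k+1$ at $\pm\alpha_0$. By induction, it vanishes there to infinite order.

Now take an eigenfunction $u\in\mathcal G$, with eigenvalue $\gamma$, and put $f=h\chi_{\alpha_0}u$. We have shown that $f\in C_c^\infty(\mathbb R)$, and (\ref{BS}) gives $u=-Gf$. We finish by showing that $f$ is analytic. Define
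\[
\|f\|_{(n)}=\sum_{k=0}^n\frac1{k!}\|\hat p^kf\|_{L^2(-\alpha_0,\alpha_0)} .
\]
Since $h$ is entire, multiplication by $h$ is bounded in these norms by a constant $C_h$ independent of $n$. Next, $K^j\hat pK^{-j}=c_j\hat p-s_jx$, and as formal power series in $t$
\[
e^{t(c_j\hat p-s_jx)}=e^{-ts_jx}\,e^{tc_j\hat p}\,e^{it^2s_jc_j/2}.
\]
Comparing coefficients, and using $|x|\le\alpha_0$ on the support of $f$, we get
\[
\|K^{-j}f\|_{(n)}\le e^{\alpha_0+1/2}\|f\|_{(n)}\qquad\text{for all }j,n .
\]
Choose $j_0$ so that $C_he^{\alpha_0+1/2}\sum_{j>j_0}|\gamma|^j\le1/2$. Since $f=-hGf$ on the mirror,
\[
\|f\|_{(n)}\le2C_h\sum_{j=1}^{j_0}\|K^{-j}f\|_{(n)} .
\]
Each $K^{-j}f$ is entire by (\ref{Mehler}), so the right side is bounded in $n$. Therefore $e^{|\hat p|}f\in L^2(\mathbb R)$ and $f$ is real analytic. Having compact support, $f$ vanishes. Then $u=0$, a contradiction. \hfill$\Box$

\medskip\noindent{\em Proof of Theorem 2.} We use the time-dependent method of Enss \cite{Enss}. Let $\mathcal H$ be the chosen parity subspace. On $(\chi\mathcal H)^q$ define
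\[
U_0(f_0,\dots,f_{q-1})=(cmf_{q-1},f_0,\dots,f_{q-2}),\qquad Jf=\sum_{k=0}^{q-1}K^kf_k .
\]
At each $x$, $U_0$ is a unitary matrix with eigenvalues (\ref{bands}). By (\ref{Mehler}), $\chi K^k\chi$ has a smooth kernel on $[-\alpha,\alpha]^2$ for $0<|k|<q$. Hence $J^\dag J-1$ is compact, and so is $Y=UJ-JU_0$, which is given by
\[
Yf=(m-1)\sum_{k=1}^{q-1}K^kf_{k-1}.
\]
Modulo compact operators, $U^q-c=c\sum_{k<q}K^k(m-1)K^{-k}$. Since $JJ^\dag=\sum_{k<q}K^k\chi K^{-k}$, the product $(U^q-c)(1-JJ^\dag)$ is compact. Let $F$ be a smooth function on the circle that vanishes near $\Theta$. Approximating $F$ by trigonometric polynomials shows that $F(U)J-JF(U_0)$ is compact, and hence so is $F(U)-JF(U_0)J^\dag$.

Use the variable $\xi=\kappa x^2\in(0,\kappa\alpha^2)$, in which $U_0^q=c\eta e^{-i\xi}$. Let $P_\pm$ be the compressions to this interval of the projections of $L^2(\mathbb R,d\xi)$ onto superpositions of $e^{-i\xi\tau}$ with $\pm\tau>0$. Then $P_++P_-=1$. Since $U_0^q$ shifts $\tau$ by one, $P_-U_0^n\to0$ strongly as $n\to\infty$. The kernels of $YF(U_0)U_0^k$, $0\le k<q$, are smooth and compactly supported in $\xi$. Integration by parts therefore gives
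\[
\|YU_0^{\pm n}F(U_0)P_\pm\|=O(n^{-2}),
\]
and likewise $\|YU_0^{\pm n}f\|=O(n^{-2})$ for $f\in C_c^\infty(0,\kappa\alpha^2)$.

Consequently the strong limits $\Omega_\pm=\lim_{n\to\pm\infty}U^{-n}JU_0^n$ exist and intertwine $U_0$ with $U$. They are isometries because $J^\dag J-1$ is compact and $U_0^n\to0$ weakly. The operators $(\Omega_\pm-J)F(U_0)P_\pm$ are norm-convergent sums of compact operators. Thus
\begin{equation}\label{Enss}
F(U)=\Omega_+F(U_0)P_+J^\dag+\Omega_-F(U_0)P_-J^\dag+\text{compact}.
\end{equation}

Let $\psi$ lie in the continuous subspace of $U$ and be orthogonal to the range of $\Omega_+$. By Wiener's theorem, $U^n\psi\to0$ weakly along some sequence $n\to\infty$. Along it, (\ref{Enss}) gives
\[
\langle\psi|F(U)\psi\rangle
=\langle P_-U_0^nF(U_0)^\dag\Omega_-^\dag\psi\,|\,J^\dag U^n\psi\rangle+o(1)\to0 .
\]
The spectral measure of $\psi$ is then carried by the finite set $\Theta$, so $\psi=0$. Hence $\Omega_+$ maps onto the continuous subspace. Eigenfunctions are orthogonal to the ranges of both $\Omega_\pm$, so by (\ref{Enss}) $F(U)$ is compact on their closed span. This proves the assertion about eigenvalues outside $\Theta$.

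Finally, $\ker J^\dag=\{u\in\mathcal H:\chi K^ku=0\text{ for all }k\}$ reduces $K$, and $U=K$ on it. The range of $J$ is closed, since $J^\dag J-1$ is compact. For Hermite functions of the chosen parity we therefore have
\[
{\rm dist}(\phi_n,\ker J^\dag)\le C\|J^\dag\phi_n\|=C\sqrt q\,\|\chi\phi_n\|\to0 .
\]
For large $n$, the projections of the $\phi_n$ onto $\ker J^\dag$ are thus asymptotically orthonormal eigenfunctions of $U$, with eigenvalues $\eta e^{i\theta(n+1/2)}$. Every root of $\gamma^q=c$ occurs infinitely often among these numbers. \hfill$\Box$

\end{document}
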